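# Causal set quantum field theory at finite coupling: exact equivalence and Borel summability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hawkins, Rejzner and Zalel proved that the operator, star-product and double path integral constructions of scalar field theory on a finite causal set agree on polynomial functionals. Their interacting identities therefore hold order by order in the coupling. We remove both restrictions. For any polynomially bounded Borel functional, the three constructions exist simultaneously, in a precise sense, and then agree. This gives an exact equivalence at every real coupling, including the Møller operators and the reduction formula. We then prove sharp Gevrey bounds for the perturbation series of scattering amplitudes. Stable quartic interactions are Borel summable on every finite causal set, at arbitrarily large coupling. For each $v\ge3$ other than $4$, Borel–Leroy summation fails for $\phi^v$ theory on a causal set with four elements.

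## 1. Introduction

### Previous results

Sorkin [S] constructed the free decoherence functional $D_0$ on a causal set and proposed inserting the interaction phase $\mathscr S=e^{-igV}$ into the double path integral. Jubb [J] and Albertini, Dowker, Nasiri and Zalel [ADNZ] related this proposal to the operator formalism, using the expression of $D_0$ in terms of operator delta functions. It is shown in [ADNZ] that in-in expansions terminate and in-out expansions do not. Zalel [Z] derived a reduction formula. The perturbative algebraic theory is due to [DFRW].

The strongest comparison result is Theorem 5.1 of Hawkins, Rejzner and Zalel [HRZ]. For **polynomials** $F,G$ it states that
$$
(\overline{\mathcal T}G\star_H\mathcal TF)(0)=\int G(\phi^-)\,D_0(\phi^+,\phi^-)\,F(\phi^+)\,d\phi^-d\phi^+ , \tag{1}
$$
with the two sides defined independently. The interacting identities [HRZ, Propositions 3.3–3.7 and Corollaries 5.2–5.4] hold **coefficientwise in $g$**.

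One cannot simply substitute $\mathscr S$ into (1). The integral is in general only oscillatory, and the star product becomes an infinite series. The integral can diverge even for a functional of modulus one with quadratic phase (Example 6).

### What is new

* Theorem 1 replaces polynomiality in (1) by a necessary and sufficient condition.
* Theorem 2 proves the interacting identities exactly, for every real $g$. It needs no smallness or stability assumption and allows non-polynomial potentials.
* Theorem 3 bounds the error of perturbation theory and recovers the exact amplitudes of stable quartic theories from their Feynman series. Corollary 8 extends this to infinite causal sets with summable couplings.
* Theorem 4 shows that $v=4$ is the only degree $v\geq 3$ for which $\phi^v$ theory is always summable in this way.

There are related results in other settings. Convergence of Wick products is studied in [BRW] and, for symbols of bounded operators, in [AJN]. The symbol calculus of Section 4 is an off-shell version of Berezin's. Albeverio and Mazzucchi treat Fresnel integrals with polynomial phase [AM1] and Borel summability for continuous-time anharmonic oscillators [AM2, AM3]. To my knowledge, Theorems 1–4 are new.

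## 2. Setting and results

### The free theory

We use the setting of [HRZ] with $\hbar=1$. The general case follows by replacing $W$ with $\hbar W$ and $V$ with $V/\hbar$.

The causal set is $\{1,\dots,N\}$, with $x\prec y\Rightarrow x<y$. The two-point function $W\ne0$ is any positive semidefinite Hermitian matrix that is real on spacelike pairs. Put $H=\operatorname{Re}W$ and $\Delta=2\operatorname{Im}W$. Let $\Delta^R$ be the strictly lower triangular part of $\Delta$, and let $\Delta^A$ be its transpose. The Feynman propagator is
$$K=H+\tfrac i2(\Delta^R+\Delta^A).$$

Factor $W_{xy}=\sum_{j=1}^d\overline{h_{xj}}h_{yj}$ with $d=\operatorname{rank}W$. On the Fock space $\mathcal H$ over $\mathbb C^d$, with vacuum $\Omega$, the fields are
$$\hat\phi_x=\sum_j\big(\overline{h_{xj}}\,a_j+h_{xj}\,a_j^*\big),\qquad [\hat\phi_x,\hat\phi_y]=i\Delta_{xy}.$$
Inner products are antilinear in the first argument. Let $\mathcal D\cong\mathcal S(\mathbb R^d)$ be the space of smooth vectors of the number operator.

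With $\mathsf d_j=\sum_xh_{xj}\partial_x$, the Wick product of [HRZ] is the series
$$A\star_HB=\sum_{\alpha\in\mathbb N_0^d}\frac1{\alpha!}\,\bar{\mathsf d}^\alpha A\;\mathsf d^\alpha B. \tag{2}$$
The time-ordering operator $\mathcal T=e^{\frac12\partial^TK\partial}$ is the Fourier multiplier $e^{-\frac12p^TKp}$. Since $H\geq0$, it acts on all tempered distributions.

The distribution $D_0$ is defined by its Fourier transform. For $p=(p^-,p^+)$,
$$\int e^{ip^-\cdot\phi^-+ip^+\cdot\phi^+}D_0=\chi_0(p)=e^{-\frac12p^T\Sigma_0p},\qquad \Sigma_0=\begin{pmatrix}\overline K&W\\W^T&K\end{pmatrix}.$$

We allow $K$ to be singular. Let $E=(\ker K\cap\mathbb R^N)^\perp$.

**Lemma 0.** *If $p\in E^\perp$, then $\sum_xp_xh_{xj}=0$ for all $j$, and $\Delta^Rp=\Delta^Ap=0$. The distribution $D_0$ is a Radon measure with bounded density on a subspace $L\subset E\times E$ that projects onto each factor.*

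*Proof.* Let $\Sigma$ be complex symmetric with $\operatorname{Re}\Sigma\ge0$. If $\Sigma p=0$, then $p^*(\operatorname{Re}\Sigma)p=0$. Hence $\ker\Sigma=\ker\operatorname{Re}\Sigma\cap\ker\operatorname{Im}\Sigma$, which is spanned by real vectors.

For $p\in E^\perp$ we obtain $Hp=0$ and $(\Delta^R+\Delta^A)p=0$. Also $\sum_j|\sum_xp_xh_{xj}|^2=p^THp=0$. Therefore $Wp=0$ and $\Delta p=0$, which proves the first claim.

The real part of $\Sigma_0$ is $\left(\begin{smallmatrix}H&H\\H&H\end{smallmatrix}\right)\ge0$. Thus $\Sigma_0$ is nondegenerate on $L=(\ker\Sigma_0\cap\mathbb R^{2N})^\perp$. By the Gaussian Fourier formula [H, Theorem 7.6.1], $D_0$ is a multiple of $e^{-\frac12w^T\Sigma_0^{-1}w}dw$ on $L$. This density is bounded, because
$$\operatorname{Re}\Sigma_0^{-1}=\Sigma_0^{-1}(\operatorname{Re}\Sigma_0)(\Sigma_0^{-1})^*\ge0.$$
The first claim gives $L\subset E\times E$. If a real vector $(p,0)$ or $(0,p)$ lies in $\ker\Sigma_0$, then $Kp=0$. So both projections are onto $E$. ∎

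Consequently $\Delta^R\mathbb R^N\subset E$, and $\mathsf d_j$ and $\mathcal T$ act on $\mathcal S'(E)$. Both sides of (1) involve only the restrictions of the functionals to $E$.

### The three constructions

Let $\mathcal B$ be the space of polynomially bounded Borel functions on $E$. The algebraic construction is given by $\mathcal T$ and (2).

For the path integral, take $F,G\in\mathcal B$, backgrounds $\varphi,\varphi'\in E$, and $\rho\in\mathcal S(\mathbb R^{2N})$. By Lemma 0, the integral
$$I^{G,F}_\varepsilon(\varphi,\varphi')=\int\rho(\varepsilon\phi^-,\varepsilon\phi^+)\,\overline{G(\varphi+\phi^-)}\,F(\varphi'+\phi^+)\,D_0$$
converges absolutely for $\varepsilon>0$. We call $\rho$ a *cutoff* if $\rho(0)=1$. As in [HRZ], an integral against $D_0$ or one of its derivatives means the limit as the cutoff is removed, $\varepsilon\downarrow0$.

For the operator construction, put
$$U(p)=e^{ip_N\hat\phi_N}\cdots e^{ip_1\hat\phi_1}.$$
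The causally ordered quantisation of $F(\phi)=\int_E\hat F(p)e^{ip\cdot\phi}dp\in\mathcal S(E)$ is $\int_E\hat F(p)U(p)\,dp$. Applying the quantisation of $F(\varphi+\cdot)$ to the vacuum gives
$$\Psi_F(\varphi)=\int_E\hat F(p)\,e^{ip\cdot\varphi}\,U(p)\Omega\,dp .$$
The multiplier $U(p)\Omega$ is smooth, with polynomially bounded derivatives. Hence $\Psi_F$ is defined for every $F\in\mathcal S'(E)$, as an $\mathcal H$-valued tempered distribution.

**Theorem 1.** *For $F\in\mathcal B$ the following are equivalent.*

* **(O)** *$\Psi_F$ is a continuous, polynomially bounded function $E\to\mathcal H$.*
* **(A)** *All $\mathsf d^\alpha\mathcal TF$ are continuous, and the series $\overline{\mathcal TF}\star_H\mathcal TF$ converges locally uniformly to a polynomially bounded function.*
* **(P)** *For some cutoff, $I^{F,F}_\varepsilon$ converges locally uniformly on $E\times E$ to a continuous, polynomially bounded function.*

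*Call such $F$ admissible. If $F$ and $G$ are admissible, then for every cutoff and every $\varphi\in E$,*
$$\lim_{\varepsilon\downarrow0}I^{G,F}_\varepsilon(\varphi,\varphi)=\langle\Psi_G(\varphi),\Psi_F(\varphi)\rangle=(\overline{\mathcal TG}\star_H\mathcal TF)(\varphi). \tag{3}$$
*The series on the right converges absolutely.*

Formula (1) is the polynomial case at $\varphi=0$, with $G$ replaced by $\overline G$.

### Interactions

Let $\mathcal O_M$ denote the smooth functions on $\mathbb R$ whose derivatives of every order $\geq0$ are polynomially bounded. Let $\mathfrak F$ be the span of the products $\prod_zf_z(\phi_z)$ with $f_z\in\mathcal O_M$. It contains all polynomials.

For a real local potential $V=\sum_zV_z(\phi_z)$ and $g\in\mathbb R$, define by the spectral theorem
$$u_z=e^{-igV_z(\hat\phi_z)},\qquad S_z=u_z\cdots u_1,\qquad S=S_N,\qquad \hat\phi^H_z=S_z^*\hat\phi_zS_z .$$
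This agrees with the covariant definition in [ADNZ, HRZ]. Indeed, the factors $u_y$ of $S_z$ with $y\not\prec z$ can be moved to the left of the others, and they commute with $\hat\phi_z$.

For $F=\prod_z f_z(\phi_z)$, set
$$C[F(\hat\phi^H)]=f_N(\hat\phi_N^H)\cdots f_1(\hat\phi_1^H),$$
and let $\overline C$ denote the reverse order. Both extend linearly to $\mathfrak F$, as shown in Section 4.

**Theorem 2.** *Let $V_z\in\mathcal O_M$ be real, let $g\in\mathbb R$, and let $F,G\in\mathfrak F$.*

**(a)** *There is a $*$-algebra $\mathfrak A\subset C^\infty(\mathbb R^N)$ containing $\mathcal T\mathfrak F$ whose product is the series (2), converging absolutely and locally uniformly. Normal ordering extends to a $*$-representation $\mathcal Q_H$ of $\mathfrak A$ on $\mathcal D$, with $\langle\Omega,\mathcal Q_H(A)\Omega\rangle=A(0)$. The element $\mathcal T\mathscr S$ is unitary, and $\mathcal Q_H(\mathcal T\mathscr S)=S$. The Møller operator*
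$$R_{H,gV}(\mathcal TF)=(\mathcal T\mathscr S)^{-1,\star_H}\star_H\mathcal T(\mathscr SF)$$
*satisfies $\mathcal Q_H\big(R_{H,gV}(\mathcal TF)\big)=C[F(\hat\phi^H)]$.*

**(b)** *For every cutoff,*
$$\big\langle\Omega,\overline C[G(\hat\phi^H)]\,C[F(\hat\phi^H)]\Omega\big\rangle=\big(\overline{\mathcal T}(\mathscr S^{-1}G)\star_H\mathcal T(\mathscr SF)\big)(0)=\int(\mathscr S^{-1}G)(\phi^-)\,(\mathscr SF)(\phi^+)\,D_0 .$$

**(c)** *The reduction formula holds exactly:*
$$\big\langle(a^*)^\alpha\Omega,\;S\,C[F(\hat\phi^H)]\,(a^*)^\beta\Omega\big\rangle=\sum_{\gamma\le\alpha,\beta}\gamma!\binom\alpha\gamma\binom\beta\gamma\big[\mathsf d^{\alpha-\gamma}\bar{\mathsf d}^{\beta-\gamma}\mathcal T(\mathscr SF)\big](0).$$
*Each bracket, evaluated at $0$, equals $(-1)^{|\alpha|+|\beta|}\int(\mathscr SF)(\phi^+)\,\mathsf d^{\alpha-\gamma}\bar{\mathsf d}^{\beta-\gamma}D_0$, where the derivatives act on $\phi^+$.*

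**(d)** *Part (b), and part (c) with $\alpha=\beta=0$, also hold for arbitrary real Borel $V_z$ when $F$ and $G$ are products of bounded Borel functions of the individual $\phi_z$.*

In particular, (d) constructs the interacting decoherence functional on all pairs of product events.

### Summability

Now let the $V_z(t)=\sum_{k\le v}c_{zk}t^k$ be real polynomials, with $v\ge3$. Put
$$s=\frac v2-1,\qquad \Lambda_z=\sum_k|c_{zk}|\big(2\sqrt{W_{zz}}\big)^k,\qquad\Lambda=\sum_z\Lambda_z .$$
For a polynomial $F$ and finite-particle vectors $\xi,\psi$, consider the exact in-out amplitude
$$\mathcal M(g)=\langle\xi,S\,C[F(\hat\phi^H)]\psi\rangle .$$
Let $\sum M_ng^n$ be its formal expansion, which is the series computed in [ADNZ, Z, HRZ].

**Theorem 3.** **(a)** *For real $g$ in any bounded set, there is a constant $C$ such that*
$$\Big|\mathcal M(g)-\sum_{k<n}M_kg^k\Big|\le C^{n+1}(n!)^s|g|^n\qquad(n\ge0). \tag{4}$$
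*If $F=1$, $\|\xi\|=\|\psi\|=1$ and $\psi$ has at most $m$ particles, the right side can be replaced, for all real $g$, by*
$$\frac{(\Lambda|g|)^n}{n!}\sqrt{\frac{(m+vn)!}{m!}} .$$

**(b)** *Suppose that $v=4$ and every $V_z$ is bounded below. Then $B(t)=\sum_nM_n(-it)^n/n!$ converges near $0$ and continues analytically along $[0,\infty)$. For every real $g\neq0$,*
$$\mathcal M(g)=\lim_{\epsilon\downarrow0}\frac1{ig}\int_0^\infty e^{it/g-\epsilon t}B(t)\,dt. \tag{5}$$

By (4), optimal truncation has error $O(e^{-c|g|^{-1/s}})$ as $g\to0$. The exponent $s$ in (4) is sharp. For $N=1$, $W=1$ and $V=\phi^v$, the vacuum amplitude has $|M_n|=(vn-1)!!/n!$ whenever $vn$ is even.

For other degrees, the analogue of (5) is the Borel–Leroy sum in a direction $\vartheta$:
$$w\int_0^\infty e^{-wt}B_s(e^{i\vartheta}t^s)\,dt,\qquad w=(e^{i\vartheta}/g)^{1/s},\qquad B_s(t)=\sum_n\frac{M_nt^n}{\Gamma(1+sn)} . \tag{6}$$
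It exists when $B_s(e^{i\vartheta}t^s)$ continues along $t>0$ with at most exponential growth. It is then holomorphic for large $\operatorname{Re}w$, and tends to $M_0$ as $g\to0$ along every ray with $|\arg g-\vartheta|<s\pi/2$. Arguments are taken on the Riemann surface of the logarithm. The directions that reach $g>0$, at least as a boundary ray, are those with $|\vartheta|\le s\pi/2$. Formula (5) is the case $s=1$, $\vartheta=-\pi/2$.

**Theorem 4.** *For every $v\ge3$ with $v\ne4$, there is a two-point function on a four-element causal set with the following property. For $V=\sum_z\phi_z^v$, the amplitude $\mathcal M(g)=\langle\Omega,S\Omega\rangle$ extends holomorphically to a sector containing $g>0$ of opening less than $s\pi$. It is continuous up to both boundary rays, and has no limit as $g\to0$ along either of them.*

*Consequently no sum (6) with $|\vartheta|\le s\pi/2$ represents $\mathcal M$. The same holds for $v=4$ and $V=\phi_1^4+\phi_2^4-\phi_3^4-\phi_4^4$.*

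## 3. Proof of Theorem 1

The Weyl relations give $U(p)=e^{-\frac i2p^T\Delta^Rp}e^{ip\cdot\hat\phi}$. By Lemma 0, this depends only on $p$ modulo $E^\perp$. They also give
$$U(p+q)=e^{-iq^T\Delta^Rp}\,U(p)U(q),\qquad U(p)\Omega=e^{-\frac12p^TKp}\exp\Big(i\sum_{x,j}p_xh_{xj}a_j^*\Big)\Omega. \tag{7}$$
The second identity implies
$$\langle U(p)\Omega,U(q)\Omega\rangle=e^{-\frac12p^T\overline Kp-\frac12q^TKq+p^TWq}=\chi_0(-p,q). \tag{8}$$

### (O) ⇔ (A)

Use the orthonormal basis $\Omega_\alpha=(a^*)^\alpha\Omega/\sqrt{\alpha!}$. By (7),
$$\langle\Omega_\alpha,\Psi_F\rangle=\frac{\mathsf d^\alpha\mathcal TF}{\sqrt{\alpha!}}\quad\text{in }\mathcal S'(E). \tag{9}$$
Parseval's series converges uniformly on compact subsets of $\mathcal H$, so (O) implies (A).

Conversely, assume (A). Then $\sum_\alpha(\alpha!)^{-1/2}(\mathsf d^\alpha\mathcal TF)\,\Omega_\alpha$ converges locally uniformly in norm. Its sum is continuous and polynomially bounded, and equals $\Psi_F$ by (9).

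Parseval's identity and Cauchy–Schwarz also give the second equality in (3), with absolute convergence.

### (O) ⇒ (P)

The idea is that a cutoff acts as an average of unitaries combined with small retarded shifts of the background.

Write $e_p(\phi)=e^{ip\cdot\phi}$. Multiplication by $e_p$ translates $\hat F$. So the first identity in (7) gives, for all $F\in\mathcal S'(E)$ and $p\in\mathbb R^N$,
$$\Psi_{e_pF}(\varphi)=e^{ip\cdot\varphi}\,U(p)\,\Psi_F(\varphi-\Delta^Rp). \tag{10}$$

**Lemma 5.** *Let $F,G\in\mathcal B$ satisfy (O). Write any $\rho\in\mathcal S(\mathbb R^{2N})$ as*
$$\rho(\phi^-,\phi^+)=\int r(p,q)\,e^{-ip\cdot\phi^-+iq\cdot\phi^+}dp\,dq.$$
*Then*
$$I^{G,F}_\varepsilon(\varphi,\varphi')=\int r(p,q)\big\langle U(\varepsilon p)\Psi_G(\varphi-\varepsilon\Delta^Rp),\,U(\varepsilon q)\Psi_F(\varphi'-\varepsilon\Delta^Rq)\big\rangle\,dp\,dq. \tag{11}$$

*Proof.* First let $F,G\in\mathcal S(E)$. By (8) and the definition of $D_0$,
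$$\int\overline{G(\phi^-)}F(\phi^+)\,D_0=\langle\Psi_G(0),\Psi_F(0)\rangle. \tag{12}$$
Apply this to $e_{\varepsilon p}\,G(\varphi+\cdot)$ and $e_{\varepsilon q}\,F(\varphi'+\cdot)$, use (10), and integrate against $r$. This gives (11).

For general $F$, choose standard mollifiers $\delta_n$ on $E$ and $\eta\in C_c^\infty(E)$ with $\eta(0)=1$. Put
$$F_n=\eta(\cdot/n)\,(F*\delta_n)\in C_c^\infty(E).$$
Then $F_n\to F$ almost everywhere, with a polynomial bound independent of $n$. Superposing (10) gives
$$\Psi_{F_n}(\varphi)=\int_E\hat\eta(p)\,e^{ip\cdot\varphi/n}\,U(p/n)\,(\Psi_F*\delta_n)(\varphi-\Delta^Rp/n)\,dp .$$
By (O) and dominated convergence, $\Psi_{F_n}\to\Psi_F$ pointwise, again with a uniform polynomial bound. Define $G_n$ in the same way.

Now let $n\to\infty$ in (11) for $G_n,F_n$. Dominated convergence applies on both sides. On the left we use Lemma 0: since $L$ projects onto each factor, null sets of $E$ pull back to null sets of $L$. ∎

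The right side of (11) is jointly continuous in $(\varepsilon,\varphi,\varphi')\in[0,1]\times E\times E$. Hence, for every Schwartz function $\rho$,
$$I^{G,F}_\varepsilon(\varphi,\varphi')\longrightarrow\rho(0)\,\langle\Psi_G(\varphi),\Psi_F(\varphi')\rangle\quad\text{locally uniformly}. \tag{13}$$
This proves (P) for every cutoff, and also the first equality in (3).

### (P) ⇒ (O)

Let $I$ be the limit in (P). Each $F*\delta_n$ satisfies (O), because $\Psi_{F*\delta_n}=\Psi_F*\delta_n$ is a mollified tempered distribution. Apply (13) to $F*\delta_m$ and $F*\delta_n$. By Fubini's theorem and (P),
$$\big\langle(\Psi_F*\delta_m)(\varphi),(\Psi_F*\delta_n)(\varphi)\big\rangle=\iint\delta_m(y)\,\delta_n(y')\,I(\varphi-y,\varphi-y')\,dy\,dy' .$$
As $m,n\to\infty$, this tends locally uniformly to $I(\varphi,\varphi)$. Therefore $\Psi_F*\delta_n$ is locally uniformly Cauchy in norm. Its limit is continuous, represents $\Psi_F$, and has squared norm $I(\varphi,\varphi)$. This is (O), and Theorem 1 is proved. ∎

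**Example 6 (an inadmissible phase).** On the two-element chain, take $\hat\phi_1=-i\,d/dx$, $\hat\phi_2=x$ and $\Omega=\pi^{-1/4}e^{-x^2/2}$ in $L^2(\mathbb R)$. Let $F=e^{-ig\phi_1\phi_2}$. Let $\rho$ be a product of four copies of a real $\eta\in\mathcal S(\mathbb R)$ with $\eta(0)=1$. By (12),
$$I^{F,F}_\varepsilon(0,0)=\int\eta(\varepsilon x)^2\,\big|\Omega_\varepsilon((1-g)x)\big|^2dx,\qquad\Omega_\varepsilon=\eta(\varepsilon\hat\phi_1)\Omega .$$
Since $\Omega_\varepsilon\to\Omega$ in $\mathcal S(\mathbb R)$, the limit is $|1-g|^{-1}$ for $g\neq1$, and is infinite for $g=1$. So (1) does not extend to all bounded smooth functionals, and locality of $V$ cannot be dropped from Theorem 2.

## 4. Proof of Theorem 2

For $F=\prod_zf_z(\phi_z)$, put
$$Q_\varphi(F)=f_N(\hat\phi_N+\varphi_N)\cdots f_1(\hat\phi_1+\varphi_1).$$

**Lemma 7.** *Suppose that all $f_z$ are bounded Borel functions, or that all lie in $\mathcal O_M$. Then $F|_E$ is admissible and $\Psi_F(\varphi)=Q_\varphi(F)\Omega$. In the second case, $Q_\varphi(F)$ is continuous on $\mathcal D$, depends smoothly on $\varphi\in\mathbb R^N$, and*
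$$\mathcal TF(\varphi)=\langle\Omega,Q_\varphi(F)\Omega\rangle\qquad(\varphi\in\mathbb R^N).$$

*Proof.* The identity $\Psi_F(\varphi)=Q_\varphi(F)\Omega$ holds by definition for $f_z(t)=e^{ip_zt}$. By superposition it holds for Schwartz $f_z$.

If $W_{zz}>0$, a unitary change of modes identifies $\hat\phi_z$ with a nonzero multiple of the coordinate $x_1$ on $L^2(\mathbb R^d)$, and $\mathcal D$ with $\mathcal S(\mathbb R^d)$. In this case $\phi_z$ is a nonzero linear form on $E$. If $W_{zz}=0$, then both $\hat\phi_z$ and $\phi_z|_E$ vanish.

In the bounded case, choose uniformly bounded Schwartz functions $f_{z,n}$ that converge to $f_z$ almost everywhere and at $0$. Their products $F_n$ converge to $F$ in $\mathcal S'(E)$. For each $\varphi\in E$, every factor of $Q_\varphi(F_n)$ converges strongly and boundedly. So the identity passes to the limit. Each factor of $Q_\varphi(F)$ is strongly continuous in $\varphi\in E$, by boundedness and continuity of translation in $L^2_{\rm loc}$. This proves (O).

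In the second case, take $f_{z,n}=\eta(\cdot/n)f_z$, with $\eta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. By the Leibniz rule, each Schwartz seminorm of $f_{z,n}(\hat\phi_z+\varphi_z)\psi$ is bounded by a polynomial in $\varphi_z$ times a seminorm of $\psi$, uniformly in $n$. These vectors converge in $\mathcal D$ to $f_z(\hat\phi_z+\varphi_z)\psi$, which is smooth in $\varphi_z$. Composing the factors gives $Q_\varphi(F_n)\Omega\to Q_\varphi(F)\Omega$ with a uniform polynomial bound. This proves the identity and (O).

The last argument works equally with $\mathbb R^N$ in place of $E$. Taking the vacuum component, as in (9), gives the formula for $\mathcal TF$. ∎

**Part (a).** Consider the $*$-algebra of operator families $X(\varphi)$ on $\mathcal D$, $\varphi\in\mathbb R^N$, generated by the families $f(\hat\phi_z+\varphi_z)$ with $f\in\mathcal O_M$. Define the symbol
$$\sigma X(\varphi)=\langle\Omega,X(\varphi)\Omega\rangle .$$
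On generators, and hence on the whole algebra,
$$[a_j,X]=\mathsf d_jX,\qquad[X,a_j^*]=\bar{\mathsf d}_jX .$$
Thus $a^\alpha X=\sum_\gamma\binom\alpha\gamma(\mathsf d^{\alpha-\gamma}X)a^\gamma$. We also have $a^\gamma(a^*)^\beta\Omega=\gamma!\binom\beta\gamma(a^*)^{\beta-\gamma}\Omega$. Moving the remaining creation operators to the left gives
$$\langle(a^*)^\alpha\Omega,X(a^*)^\beta\Omega\rangle=\sum_{\gamma\le\alpha,\beta}\gamma!\binom\alpha\gamma\binom\beta\gamma\,\mathsf d^{\alpha-\gamma}\bar{\mathsf d}^{\beta-\gamma}\sigma X. \tag{14}$$
Finite-particle vectors are dense in $\mathcal D$, so (14) shows that $\sigma$ is injective.

Apply Parseval's identity to $\langle X^*\Omega,Y\Omega\rangle$ and use (14). This gives
$$\sigma(XY)=\sigma X\star_H\sigma Y.$$
The convergence is absolute. It is locally uniform because both vectors depend continuously on $\varphi$. Also $\sigma(X^*)=\overline{\sigma X}$.

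Let $\mathfrak A$ be the range of $\sigma$, and set $\mathcal Q_H(\sigma X)=X(0)$. By Lemma 7, the family $Q_\varphi(F)$ has symbol $\mathcal TF$. By injectivity, $Q_\varphi$ therefore extends linearly to $\mathfrak F$, and
$$\mathcal Q_H(\mathcal TF)=Q_0(F).$$
For polynomials this is the definition of $\mathcal Q_H$ in [HRZ].

Since $V_z$ is real and lies in $\mathcal O_M$, we have $e^{-igV_z}\in\mathcal O_M$. So $\mathscr S\in\mathfrak F$. The family $Q_\varphi(\mathscr S)$ is unitary, with $Q_0(\mathscr S)=S$. Hence $\mathcal T\mathscr S$ is unitary in $\mathfrak A$.

Finally, $S_zS_{z-1}^*=u_z$, so the product defining $C$ telescopes:
$$C[F(\hat\phi^H)]=S^*f_N(\hat\phi_N)u_N\cdots f_1(\hat\phi_1)u_1=S^*Q_0(\mathscr SF). \tag{15}$$
This shows that $C$ extends linearly to $\mathfrak F$, and so does $\overline C[G]=C[\overline G]^*$. It also proves the assertion about the Møller operator.

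**Part (b).** By (15) and unitarity of $S$, the left side equals $\langle Q_0(\mathscr S\overline G)\Omega,Q_0(\mathscr SF)\Omega\rangle$. Apply Lemma 7 and Theorem 1.

**Part (c).** The first formula follows from (15) and from (14) with $X(\varphi)=Q_\varphi(\mathscr SF)$.

For the integral formula, put $J=\mathscr SF$ and $\rho_\varepsilon=\rho(\varepsilon\,\cdot)$. With all derivatives acting on $\phi^+$,
$$\langle\partial^\nu D_0,\rho_\varepsilon J\rangle=(-1)^{|\nu|}\sum_{\kappa\le\nu}\binom\nu\kappa\varepsilon^{|\kappa|}\int(\partial^\kappa\rho)(\varepsilon\,\cdot)\,(\partial^{\nu-\kappa}J)(\phi^+)\,D_0 .$$
All derivatives of $J$ lie in $\mathfrak F$. So every integral on the right converges, by (13) with $G=1$. Only $\kappa=0$ survives the limit, which is $(-1)^{|\nu|}\partial^\nu\mathcal TJ(0)$. Taking linear combinations with $|\nu|=|\alpha|+|\beta|-2|\gamma|$ proves (c).

**Part (d).** Identity (15) still holds, with all factors bounded. The functionals $\mathscr SF$ and $\mathscr S\overline G$ fall under the bounded case of Lemma 7, so Theorem 1 applies. ∎

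## 5. Proof of Theorem 3

### A remainder estimate

Work in either of two situations:

* $g$ is real, and we put $b=0$;
* $\operatorname{Im}g\le0$ and $V_z\ge-b_z$ with $b_z\ge0$, and we put $b=\sum_z b_z$.

In the first situation we also put $b_z=0$. For $\alpha\in\mathbb N_0^N$, set
$$\psi_\alpha=\frac{(-ig)^{|\alpha|}}{\alpha!}V_N(\hat\phi_N)^{\alpha_N}\cdots V_1(\hat\phi_1)^{\alpha_1}\psi .$$
We expand $S\psi$ starting from the earliest site. In this order each Taylor remainder is acted on only by bounded operators.

Regard $\mathbb N_0^z$ as the set of multi-indices supported in $\{1,\dots,z\}$. For $n\ge1$, define
$$r_z=S_z\psi-\sum_{\alpha\in\mathbb N_0^z,\ |\alpha|<n}\psi_\alpha,\qquad r_0=0 .$$
Then
$$r_z=u_zr_{z-1}+\sum_{\alpha\in\mathbb N_0^{z-1},\ |\alpha|<n}\Big(u_z-\sum_{k<n-|\alpha|}\frac{(-igV_z(\hat\phi_z))^k}{k!}\Big)\psi_\alpha .$$
The spectral theorem and the inequality $|e^w-\sum_{k<l}w^k/k!|\le\max(1,e^{\operatorname{Re}w})\,|w|^l/l!$ give
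$$\|r_z\|\le e^{b_z|\operatorname{Im}g|}\Big(\|r_{z-1}\|+\sum_{\alpha\in\mathbb N_0^z,\ |\alpha|=n,\ \alpha_z\ge1}\|\psi_\alpha\|\Big).$$
Hence $\|r_N\|\le e^{b|\operatorname{Im}g|}\sum_{|\alpha|=n}\|\psi_\alpha\|$.

On vectors with at most $m$ particles, $\hat\phi_z$ has norm at most $2\sqrt{W_{zz}(m+1)}$. So on such vectors $V_z(\hat\phi_z)$ has norm at most $\Lambda_z\sqrt{(m+v)!/m!}$, and it adds at most $v$ particles. Iterating this bound and using the multinomial theorem gives
$$\Big\|S\psi-\sum_{|\alpha|<n}\psi_\alpha\Big\|\le e^{b|\operatorname{Im}g|}\,\frac{(\Lambda|g|)^n}{n!}\sqrt{\frac{(m+vn)!}{m!}}\;\|\psi\|. \tag{16}$$
This also holds for $n=0$. It proves the explicit bound in (a). Moreover
$$(m+vn)!/m!\le2^{m+vn}v^{vn}(n!)^v,$$
so (16) gives (4) when $F=1$.

### Insertions

On $\mathcal D$ we have
$$\hat\phi_xu_z=u_z\big(\hat\phi_x+g\Delta_{xz}V_z'(\hat\phi_z)\big).$$
Use this to move every $u_z$ in $Q_0(\mathscr SF)$ to the left of all the fields. We get $Q_0(\mathscr SF)=S\,P(g)$, where $P(g)$ is a polynomial in $g$ and the free fields. By (15), $P(g)=C[F(\hat\phi^H)]$. This is the terminating expansion of [ADNZ].

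It follows that
$$\mathcal M(g)=\sum_{j=0}^{l}g^j\langle\xi,S\psi^{(j)}\rangle \tag{17}$$
for fixed finite-particle vectors $\psi^{(j)}$. The same commutation rule holds for formal power series, so (17) also holds for $\sum M_ng^n$.

Apply (16) to the $j$th term, at order $\max(n-j,0)$. This proves (4) on bounded sets in both situations above, where (17) defines $\mathcal M$ for complex $g$. Part (a) follows.

### Borel summation

We use the Nevanlinna–Sokal theorem [So]:

> Let $f$ be holomorphic in the disc $\operatorname{Re}(1/\zeta)>1/R$, and suppose that $|f(\zeta)-\sum_{k<n}f_k\zeta^k|\le C^{n+1}n!|\zeta|^n$ there for all $n$. Then $B(t)=\sum f_nt^n/n!$ converges near $0$ and continues analytically along $[0,\infty)$. In the disc, $f(\zeta)=\zeta^{-1}\int_0^\infty e^{-t/\zeta}B(t)\,dt$, with absolute convergence.

Under the hypotheses of (b), each $u_z$ is holomorphic for $\operatorname{Im}g<0$. It is strongly continuous and locally bounded for $\operatorname{Im}g\le0$. By (17), $f(\zeta)=\mathcal M(-i\zeta)$ is holomorphic for $\operatorname{Re}\zeta>0$ and continuous up to the boundary.

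Since $s=1$, estimate (4) verifies the hypothesis of the theorem for every $R$. The Laplace representation therefore holds in the whole right half-plane. Take $1/\zeta=\epsilon-i/g$ and let $\epsilon\downarrow0$ to obtain (5). ∎

**Corollary 8.** *Let the causal set be infinite and naturally labelled by $\mathbb N$. Let $W$ be a positive semidefinite kernel that is real on spacelike pairs, and suppose that $\Lambda<\infty$. Let $F$ be a polynomial, and let $\xi,\psi$ be polynomials in the fields applied to $\Omega$.*

*Then the amplitudes of the first $N$ elements converge as $N\to\infty$, for every real $g$. Their Taylor coefficients also converge, and the limit satisfies Theorem 3(a). It satisfies Theorem 3(b) if $v=4$ and $V_z\ge-b_z$ with $b_z\geq0$ and $\sum_z b_z<\infty$.*

*Proof.* The polynomial $P(g)$ is independent of $N$ for large $N$. In either situation above,
$$\|S_N^*\xi-S_{N-1}^*\xi\|\le\|S_{N-1}\|\,\|(u_N^*-1)\xi\|\le C\Lambda_N,$$
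locally uniformly in $g$. So (17) converges locally uniformly. The sums $\sum_{|\alpha|=n}\psi_\alpha$ converge absolutely, by the estimate used for (16). Since (16) is uniform in $N$, it passes to the limit in matrix elements. The proof of Theorem 3 now applies. ∎

## 6. Proof of Theorem 4

We find a ray of complex couplings on which a second stationary point contributes as much as the perturbative one.

### A two-element chain

Fix $v\ge3$. Put $\delta=\pi/(4v)$ and $\kappa=-e^{-2i\delta}$. On the chain $1\prec2$, take
$$W=\begin{pmatrix}1&\bar\kappa\\\kappa&1\end{pmatrix}\ge0,\qquad K=\begin{pmatrix}1&\kappa\\\kappa&1\end{pmatrix},\qquad V=\phi_1^v+\phi_2^v .$$
Use the coordinates $X=(\phi_1+\phi_2)/\sqrt2$ and $Y=(\phi_1-\phi_2)/\sqrt2$. Then
$$\tfrac12\phi^TK^{-1}\phi=e^{i\delta}q,\qquad q=-i\mu_1X^2+\mu_2Y^2,\qquad\mu_1=\frac1{4\sin\delta},\quad\mu_2=\frac1{4\cos\delta}.$$
The real part of $e^{i\tau}q$ is positive definite for $0<\tau<\pi/2$. So $\mathcal T$ is convolution with the Schwartz function $c\,e^{-e^{i\delta}q}$, where $c\neq0$ makes its integral equal to $1$. By Theorem 2, the vacuum amplitude is
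$$Z(g)=c\int_{\mathbb R^2}e^{-e^{i\delta}q-igV}d\phi. \tag{18}$$
For $g>0$, rescaling gives
$$Z(g)=c\,g^{-2/v}\int_{\mathbb R^2}\exp\big(-g^{-2/v}e^{i\delta}q-iV\big)\,d\phi. \tag{19}$$
Put $\tau=\delta-\frac2v\arg g$. Formula (19) continues $Z$ holomorphically to $0<\tau<\pi/2$, that is, to
$$\frac\pi8-\frac{v\pi}4<\arg g<\frac\pi8. \tag{20}$$
Rescaling by $|g|^{1/v}$ and using dominated convergence shows that $Z\to1$ as $g\to0$ along each ray in (20).

### The boundary ray $\arg g=\pi/8$

With $\lambda=|g|^{-1/s}$, a further real rescaling gives
$$Z(g)=c\,e^{i(\tau-\delta)}\lambda\int_{\mathbb R^2}e^{-\lambda\Phi_\tau}d\phi,\qquad\Phi_\tau=e^{i\tau}q+iV .$$
For $0\le\tau\le\pi/2$ we have $\operatorname{Re}\Phi_\tau\ge0$. Outside a fixed ball, $|\nabla\Phi_\tau|\ge c'|\phi|^{v-1}$ uniformly in $\tau$.

Split the integral with a smooth compactly supported function equal to $1$ near that ball. In the outer part, integrate by parts twice using
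$$e^{-\lambda\Phi_\tau}=-\lambda^{-1}|\nabla\Phi_\tau|^{-2}\,\overline{\nabla\Phi_\tau}\cdot\nabla e^{-\lambda\Phi_\tau}.$$
The resulting integrand is $O(\lambda^{-2}(1+|\phi|)^{-2v})$, uniformly in $\tau$. So $Z$ extends continuously to $\tau=0$, and the outer part contributes $O(\lambda^{-1})$ to $Z$.

At $\tau=0$ the phase is
$$\Phi_0=\mu_2Y^2+i(V-\mu_1X^2).$$
The real part of the gradient forces $Y=0$ at any real critical point. The potential $V$ is even in $Y$, and $V(X,0)=2^{1-v/2}X^v$. The real critical points are therefore the origin, the point $(X_0,0)$ with
$$X_0>0,\qquad v\,2^{1-v/2}X_0^{v-2}=2\mu_1,$$
and also $(-X_0,0)$ when $v$ is even.

The Hessian at the origin is $\operatorname{diag}(-2i\mu_1,2\mu_2)$. At the other critical points it is
$$\operatorname{diag}\big(2i(v-2)\mu_1,\ 2\mu_2+i\partial_Y^2V\big).$$
All of these are nondegenerate. The nonzero critical value is $-i\omega$, where $\omega=(1-2/v)\mu_1X_0^2>0$.

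Now apply stationary phase for phases with $\operatorname{Re}\Phi_0\geq0$ [H, Theorems 7.7.1 and 7.7.5]. In two dimensions, a nondegenerate real critical point with $\operatorname{Re}\Phi_0=0$ contributes a nonzero constant times $\lambda^{-1}e^{-\lambda\Phi_0}$, with error $O(\lambda^{-2})$. The rest of the compact region contributes a rapidly decreasing term. For even $v$, the contributions at $\pm X_0$ are equal, by the symmetry $\phi\mapsto-\phi$. We conclude that
$$Z(|g|e^{i\pi/8})=c_0+c_1e^{i\omega\lambda}+O(\lambda^{-1}),\qquad c_1\ne0. \tag{21}$$
This has no limit as $|g|\to0$.

### Four elements

Add a second chain $3\prec4$, spacelike to the first, and use the two-point function $W\oplus\overline W$. For $V=\sum_{z=1}^4\phi_z^v$, the vacuum amplitude factorises as $\mathcal M=Z\widetilde Z$. By (18), $\widetilde Z(g)=\overline{Z(-g)}$ for real $g$.

If $v$ is odd, then $Z(-g)=Z(g)$. Put $\theta_0=0$ in this case.

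If $v\ge6$ is even, put $\theta_0=-\pi$. The integral (18) is then holomorphic for $\operatorname{Im}g<0$ and continuous up to the real axis. By uniqueness from the boundary values on $g>0$, it agrees with (19) for $-\pi\le\arg g\le0$.

In both cases, the continuation of $\mathcal M$ from $g>0$ is
$$\mathcal M(re^{i\theta})=Z(re^{i\theta})\;\overline{Z(re^{i(\theta_0-\theta)})},\qquad\theta_0-\frac\pi8<\theta<\frac\pi8. \tag{22}$$
The ray $\arg g=\theta_0-\pi/8$ lies inside (20). So on each boundary ray of (22), one factor tends to $1$ while the other behaves as (21) or its conjugate. Thus $\mathcal M$ has no limit along either ray.

The opening of (22) is $\pi/4<\pi/2\le s\pi$ for odd $v$. It is $5\pi/4<2\pi\le s\pi$ for even $v\ge6$.

For $V=\phi_1^4+\phi_2^4-\phi_3^4-\phi_4^4$, the second factor is $\overline{Z(g)}$ for real $g$. So (22) holds with $\theta_0=0$, and the same conclusion follows.

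Finally, suppose that $|\vartheta|\le s\pi/2$. The open sector $|\arg g-\vartheta|<s\pi/2$ meets (22) and is wider than it. It therefore contains one of the boundary rays of (22). If the sum (6) agreed with $\mathcal M$ on the overlap for small $|g|$, the two would agree on that ray by continuity. But (6) tends to $M_0$ there, whereas $\mathcal M$ has no limit. This proves Theorem 4. ∎
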